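\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{frontmatter}
\title{Reconstructibility of weighted unrooted phylogenetic networks of any level from distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phylogenetic networks describe evolutionary histories in which lineages merge as well as split. Two taxa in a network can be joined by many paths, whose lengths form a multiset of distances. Van Iersel, Moulton and Murakami proved that these multisets determine an unweighted unrooted binary level-$2$ network, and asked what happens when the edges carry weights. We prove that level-$2$ networks are determined for all positive weights, already by four power sums of each multiset, and that this fails at level~$3$ even for the full multisets. Our main result removes the bound on the level. Suppose that at least three edges leave every non-empty set of internal vertices, and that the weights avoid finitely many hyperplanes. Then, disregarding edges that lie on no path between taxa, no other network has the same multisets of distances, whatever its level and weights.
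\end{abstract}
\end{frontmatter}

\section{Introduction}

When species exchange genetic material, their history is better described by a network than by a tree. Many methods infer such a history from distances between present-day taxa, so it is important to know whether the distances single out the network that produced them. For weighted trees they do~\cite{SS}. In a network two taxa may be joined by several paths, and one can record the shortest length, the set of all lengths, or the multiset of all lengths. Multisets were introduced for rooted networks by Bordewich and Semple~\cite{BS}; see~\cite{BST} for weighted rooted tree-child networks.

For unrooted binary networks, van Iersel, Moulton and Murakami~\cite{IMM} proved that unweighted level-$2$ networks are reconstructible from their multisets of distances. Huber et al.~\cite{Huber} showed that the shortest and longest distances suffice for this. They also showed that shortest distances determine unweighted networks of any level that have a leaf on every side of their generator. Both papers recognise adjacent vertices from particular small distances, which is possible only because every edge has length~$1$. For weighted graphs, Hayamizu et al.~\cite{Hay} proved that a cactus metric has a unique optimal realisation. The paper~\cite{IMM} ends by asking whether its results extend to weighted networks, and whether multisets of distances determine a unique optimal level-$2$ network.

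We prove two results in this direction. First, the multisets of distances determine the underlying graph of a level-$2$ network for \emph{all} positive weights, with no optimality assumption (Theorem~\ref{thm:two}). Second, for generic weights the level does not matter. Call a network \emph{reduced} if at least three edges leave every non-empty set of internal vertices. A reduced network whose weights avoid finitely many hyperplanes is reconstructible among \emph{all} weighted networks in which every edge lies on a path between leaves (Theorem~\ref{thm:main}). The competing network need not be reduced, its weights need not be generic, and three leaves are enough however large the level is. Examples show that neither hypothesis on the first network can be dropped.

Generic edge lengths have been used to recover graphs from spectral and scattering data~\cite{GS,KS}. Those data involve walks that may turn back, whereas ours contain only paths from one leaf to another. Passing from generic unlabelled lengths to a linear map between spaces of measurements is an idea that also appears in~\cite{GGTZ}.

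Section~\ref{sec:pre} contains definitions and two basic lemmas, and Section~\ref{sec:neg} contains the examples. We treat level~$2$ in Section~\ref{sec:two} and arbitrary level in Section~\ref{sec:main}. Open problems are collected in Section~\ref{sec:disc}.

\section{Preliminaries}\label{sec:pre}

Let $X$ be a finite set with $|X|\ge3$. (In Section~\ref{sec:two}, $|X|=2$ is also allowed.)

\begin{definition}
A \emph{network} on $X$ is a connected simple graph whose vertices have degree~$1$ (the \emph{leaves}) or~$3$ (the \emph{internal vertices}), with leaf set $X$. A \emph{weighted network} $(N,w)$ also has a positive weight $w(e)$ on each edge. Two networks are \emph{isomorphic} if some graph isomorphism between them fixes $X$; it need not preserve weights.
\end{definition}

An edge incident to a leaf is a \emph{leaf edge}. Any other cut-edge is \emph{non-trivial}. A \emph{blob} is a maximal $2$-connected subgraph with at least three vertices. Its \emph{level} is the number of edges that must be removed from it to leave a tree. A network is \emph{level-$k$} if all its blobs have level at most $k$.

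An \emph{$X$-path} is a path between two distinct leaves, and $\cP(N)$ is the set of $X$-paths of $N$. The \emph{multiset of distances} $d(x,y)$ consists of the weights of all paths between $x$ and $y$. Ignoring multiplicities gives the \emph{set of distances}.

For $f\colon E(N)\to\R$, let $f(P)$ be the sum of $f$ over the edges of $P$. The functions on $\cP(N)$ that arise in this way are called \emph{linear}, and they form a vector space $\cL(N)$. It is spanned by the functions $[e]$, where $[e](P)$ is $1$ if $P$ uses the edge $e$ and $0$ otherwise. The constant $1$ is linear, being half the sum of $[e]$ over the leaf edges.

For a set $S$ of internal vertices, $\partial S$ is the set of \emph{boundary edges}, those with exactly one end in $S$.

\begin{definition}
A network has \emph{no dead ends} if $|\partial S|\ge2$ for every non-empty set $S$ of internal vertices. It is \emph{reduced} if $|\partial S|\ge3$ for every such $S$.
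\end{definition}

A \emph{$k$-fan} from a vertex $v$ to a set $T$ consists of $k$ paths from $v$ to $T$ that are disjoint apart from $v$ and meet $T$ only in their ends. In a network, edge-disjoint paths share no interior vertex, so fans can be found with the edge version of Menger's theorem. In particular, a network has no dead ends exactly when every edge lies on an $X$-path. Joining a leaf $x$ to that path shows that every edge then lies on an $X$-path ending at $x$. In a reduced network, every internal vertex has a $3$-fan to $X$.

\begin{lemma}\label{lem:twoedges}
Any two edges $g,h$ of a reduced network lie on a common $X$-path.
\end{lemma}
\begin{proof}
If a cycle $Z$ contains both, take three disjoint paths from $Z$ to $X$. Two of them start in the same component of $Z-g-h$, and we join these by the arc of $Z$ through $g$ and $h$. Otherwise some cut-edge, possibly $g$ or $h$ itself, has $g$ and $h$ on different sides. Regard it as a leaf edge of each side, and combine a path from it through $g$ with a path from it through $h$.
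\end{proof}

\begin{lemma}\label{lem:fan}
Let $T$ be a set of vertices of a graph in which all other vertices have degree at most~$3$. Let $f$ and $\lambda$ be real functions on the edges and on $T$, respectively, with $f(P)=\lambda(p)+\lambda(q)$ for every path $P$ that meets $T$ exactly in its two ends $p,q$. Let $ab$ be an edge such that $a\notin T$ has a $3$-fan to $T$. If $b\in T$, then $f(ab)=\lambda(b)$. If $b\notin T$ also has a $3$-fan to $T$, then $f(ab)=0$.
\end{lemma}
\begin{proof}
For a path $R$ ending at $p\in T$, put $\varepsilon(R)=f(R)-\lambda(p)$. The two paths of a $2$-fan have opposite values of $\varepsilon$, so $\varepsilon$ vanishes on the paths of a $3$-fan.

We claim that if $v$ has a $3$-fan $S_1,S_2,S_3$, then $\varepsilon$ vanishes on every $2$-fan $R_1,R_2$ from $v$. Take a counterexample with the fewest edges outside $S_1\cup S_2\cup S_3$, and let $s_i$ be the last vertex of $S_i$ on $R_1\cup R_2$. We have $s_i\ne v$, since $R_1,R_2,S_i$ is not a $3$-fan. So we may assume that $s_1$ precedes $s_2$ on $R_1$. Replace the part of $R_1$ after $s_1$ by the part of $S_1$ after $s_1$. As $R_2$ is unchanged, this gives a counterexample with fewer edges outside $S_1\cup S_2\cup S_3$, which proves the claim.

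One path of the $3$-fan from $a$ starts with $ab$. If $b\in T$, we are done. Otherwise the rest $R$ of this path belongs to a $2$-fan from $b$, and $f(ab)=\varepsilon(ab+R)-\varepsilon(R)=0$.
\end{proof}

Taking $T=X$ and $\lambda=0$ gives the following.

\begin{corollary}\label{cor:basis}
In a reduced network, the functions $[e]$ are linearly independent.
\end{corollary}

\section{Weighted networks that cannot be reconstructed}\label{sec:neg}

The level-$3$ example in~\cite{IMM} interchanges two consecutive blobs, each incident to only two cut-edges. This works for any weights, so a theorem for all levels needs a hypothesis such as being reduced. The next two lemmas show that it also needs a hypothesis on the weights.

\begin{lemma}\label{lem:three}
For every $n\ge3$ there are two non-isomorphic reduced level-$3$ networks on $n$ leaves, with weights in $\{1,2\}$, that have the same multisets of distances.
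\end{lemma}
\begin{proof}
We define two blobs on the vertices $o,p_1,p_2,p_3,q_1,q_2,q_3$. The first has edges $op_i$ and $p_iq_i$ of weight~$1$, and edges $q_iq_j$ ($i\ne j$) of weight~$2$. The second has edges $p_iq_j$ ($i\neq j$) of weight~$1$, and edges $oq_i$ of weight~$2$. The paths from $p_1$ to $p_2$ have the following interior vertices.
\[
\begin{array}{c|l|l}
\text{weight}&\text{first blob}&\text{second blob}\\\hline
2&o&q_3\\
4&q_1q_2&q_2p_3q_1\\
6&q_1q_3q_2,\ op_3q_3q_2,\ q_1q_3p_3o&q_3oq_1,\ q_2oq_3,\ q_2oq_1\\
8&op_3q_3q_1q_2,\ q_1q_2q_3p_3o&q_3oq_2p_3q_1,\ q_2p_3q_1oq_3
\end{array}
\]
By symmetry, every pair $p_i,p_j$ has the multiset $\{2,4,6,6,6,8,8\}$ in both blobs. Replace one internal vertex of a tree with unit weights by either blob, attached at $p_1,p_2,p_3$. Only the first of the resulting networks contains a $3$-cycle.
\end{proof}

\begin{lemma}\label{lem:four}
There are two non-isomorphic reduced level-$4$ networks with unit weights that have the same multisets of distances.
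\end{lemma}
\begin{proof}
Take $K_{3,3}$ with edges $a_ib_j$. Subdivide $a_1b_1$ twice and attach leaves $x,x'$. For $i,j\in\{2,3\}$, subdivide $a_ib_j$ and attach a leaf $y_{ij}$. The symmetry $a_1\leftrightarrow b_1$, $a_i\leftrightarrow b_j$, $a_{5-i}\leftrightarrow b_{5-j}$ shows that $d(x,y_{ij})=d(x',y_{ij})$. So exchanging the labels $x$ and $x'$ preserves all multisets. It changes the network, because a symmetry that fixes all four leaves $y_{ij}$ fixes $a_2$, hence $b_1$, and hence $x$ and $x'$.
\end{proof}

Two further examples explain the form of our conclusions. Let a $3$-cycle have weights $c_1>c_2,c_3$ with $g=c_2+c_3-c_1>0$. Subtracting $g$ from $c_2$ and $c_3$, and adding $g/2$ to the three edges that leave the cycle, preserves all multisets. Thus even generic weights cannot always be recovered. Next, a $3$-cycle with weight $h_i+h_j$ on $p_ip_j$ gives the same \emph{sets} of distances as a $K_{2,3}$ in which both edges at $p_i$ have weight $h_i$. Thus multiplicities are needed to exclude larger networks.

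\section{Reconstructibility of weighted level-2 networks}\label{sec:two}

\begin{theorem}\label{thm:two}
Two weighted level-$2$ networks on $X$ are isomorphic if they give the same value of $\sum_{\ell\in d(x,y)}\ell^{\,j}$ for all distinct $x,y\in X$ and all $j\in\{0,1,2,3\}$.
\end{theorem}

These four sums give the size, mean, variance and third central moment of $d(x,y)$. A uniformly random path from $x$ to $y$ makes independent choices in the blobs that it crosses. So the size is multiplicative, and the other three quantities are additive, over these blobs and the cut-edges between them. (Mean distances in semidirected networks are studied in~\cite{XA}.) We first compute the contribution of one blob.

A \emph{terminal} of a blob is a vertex of it that is incident to a cut-edge. A blob of level~$1$ is a cycle. A blob of level~$2$ consists of three paths, its \emph{sides}, between two \emph{poles}. At least two sides contain terminals, because there are no parallel edges. The only blob of level at most~$2$ with fewer than three terminals is therefore the \emph{diamond}, which has one terminal on each of two sides.

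\begin{lemma}\label{lem:moments}
Consider the weights of the paths between terminals $i\ne j$ of a blob.
\begin{enumerate}
\item[(a)] In a cycle of weight $2h$ in which an arc between $i$ and $j$ has weight $t$, there are two paths, with variance $h^2-t(2h-t)$.
\item[(b)] Let the sides of a blob of level~$2$ have weights $2h_1,2h_2,2h_3$. Let $\delta_i$ be the signed distance from the midpoint of its side to $i$, measured towards a fixed pole. If $i$ and $j$ are both on side~$1$, there are three paths, with mean $(4h_1+2h_2+2h_3-|\delta_i-\delta_j|)/3$. If they are on sides~$1$ and~$2$, there are four paths, with mean $h_1+h_2+h_3$, variance $\delta_i^2+\delta_j^2+h_3^2$ and third central moment $-6h_3\delta_i\delta_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) the weights are $t$ and $2h-t$. In the first case of (b) they are $t$, $2h_1+2h_2-t$ and $2h_1+2h_3-t$, where $t=|\delta_i-\delta_j|$. In the second they are $h_1+h_2\pm(\delta_i+\delta_j)$ and $h_1+h_2+2h_3\pm(\delta_i-\delta_j)$.
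\end{proof}

A \emph{piece} is a blob, or a component of the graph induced by the internal vertices that lie in no blob. We give the latter pieces, and the leaves, level~$0$. Contracting all pieces gives the \emph{piece tree}.

\begin{lemma}\label{lem:counts}
The numbers $|d(x,y)|$ determine the piece tree of a level-$2$ network, the level of each piece, and which terminals of each blob of level~$2$ share a side.
\end{lemma}
\begin{proof}
Write $|d(x,y)|=2^{a}3^{b}$. By Lemma~\ref{lem:moments}, $b=b(x,y)$ counts the blobs of level~$2$ that are entered and left on the same side, and $a+2b$ is the sum of the levels of the pieces between $x$ and $y$.

Give each edge of the piece tree a length equal to the sum of the levels of its ends, and suppress the diamonds. The resulting tree has no vertices of degree~$2$, its non-leaf edges have positive length, and its leaf distances are $2(a+2b)$. Such a tree and its edge lengths are determined by its leaf distances~\cite[Chapter~7]{SS}. An edge whose ends have levels $\ell,\ell'$ and which carried $m$ diamonds has length $\ell+\ell'+4m$. Working inwards from the leaves, we obtain all levels from the lengths modulo~$4$, and then each $m$.

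Now root the tree at a leaf and consider a blob of level~$2$, assuming that the sides of all blobs below it are known. Let $r$ be its terminal towards the root. Subtracting the known contributions from $b$, we learn which terminals other than $r$ share a side. We also learn the indicator function of the terminals that share a side with $r$, up to an additive constant. If this function is not constant, it identifies these terminals. If it is constant, then $r$ is alone on its side, since not all terminals lie on one side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:counts} it remains to recover each piece, with its boundary edges as labels. Choose a leaf behind each boundary edge. This gives the mean $\mu_{ij}$, the variance and the third central moment $\kappa_{ij}$ within the piece, each up to an unknown summand of the form $g_i+g_j$.

For a piece of level~$0$ and four boundary edges, compare the three sums $\mu_{ij}+\mu_{kl}$. The unknown summands do not affect the comparison, and the strictly smallest sum identifies the quartet tree on these edges. The quartet trees determine the piece~\cite{SS}.

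For a cycle, take four terminals that divide it into arcs of weights $t_1,t_2,t_3,t_4$ in this order, and compare the three sums of variances. By Lemma~\ref{lem:moments}(a), the sum that pairs opposite terminals is smaller than the other two, by $2t_1t_3$ and $2t_2t_4$. This determines the cyclic order. (The quantity $t(2h-t)$ is a multiple of the effective resistance, which is used for a similar purpose in~\cite{FS}.)

For a side of a blob of level~$2$, fix a terminal $r$ on another side. For $i,j$ on the given side, $\mu_{ir}+\mu_{jr}-\mu_{ij}$ equals $|\delta_i-\delta_j|/3$ plus a constant, and the unknown summands only change that constant. Its largest value identifies the two outermost terminals, and then the order along the side follows, up to reversal. Finally, let $i,i'$ lie on side~$1$ and $j,j'$ on side~$2$. Then
\[
\kappa_{ij}+\kappa_{i'j'}-\kappa_{ij'}-\kappa_{i'j}=-6h_3(\delta_i-\delta_{i'})(\delta_j-\delta_{j'}),
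\]
and the sign of this number tells us which ends of the two sides meet.
\end{proof}

By Lemma~\ref{lem:three}, the theorem fails at level~$3$ even for reduced networks. The power $j=3$ cannot be omitted either. Take a blob of level~$2$ with unit weights and two leaves on each of two sides. Exchanging the leaves on one side preserves every size, mean and variance.

\section{Reconstructibility of networks of any level from their multisets of distances}\label{sec:main}

\begin{theorem}\label{thm:main}
For every reduced network $N$ there are finitely many proper rational subspaces of $\R^{E(N)}$ such that the following holds for all positive weights $w$ outside them. If a weighted network $(N',w')$ without dead ends has the same multisets of distances as $(N,w)$, then $N'$ is isomorphic to $N$.
\end{theorem}

The plan of the proof is as follows. For generic $w$, pairing paths of equal weight makes every edge of $N$ a $\{0,1\}$-valued linear function on the paths of $N'$. We split both networks at their cut-edges and contract the parts with three boundary edges, which leaves a well-connected \emph{core}. In a core, a linear function that vanishes on all paths through an edge, or on all paths avoiding it, depends only on what a path does at the ends of that edge, apart from explicit exceptions. This lets us match the two cores one vertex at a time, starting from the leaves. The contracted parts are then handled by induction.

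\subsection{Cores}

A \emph{blob network} is a network whose internal vertices induce a single blob. Equivalently, it has more than one internal vertex and no non-trivial cut-edge. The \emph{triangle} is the blob network whose blob is a $3$-cycle. Any other blob network is \emph{prime} if $|\partial S|\ge4$ whenever $S$ contains at least two, but not all, internal vertices.

Write $p_x$ for the neighbour of a leaf $x$ in a prime network or the triangle. These vertices are distinct. A prime network is reduced and has no $3$-cycle. If it has three leaves, then no two of the vertices $p_x$ are adjacent, since the remaining internal vertices would have three boundary edges.

Let $M$ be a blob network. Partition its internal vertices into at least two connected sets, each with exactly three boundary edges, using as few sets as possible. Call these sets \emph{gadgets}, and call the graph $H$ obtained by contracting them a \emph{core} of $M$.

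\begin{lemma}
A core is prime or is the triangle.
\end{lemma}
\begin{proof}
Every non-empty proper set of internal vertices of $H$ has at least two non-leaf boundary edges. Suppose that such a set $S$ has $|S|\ge2$ and $|\partial S|\le3$. Then $S$ is connected. If $|\partial S|=2$, the two boundary edges have distinct outer ends, since adding a common end would give a set with one boundary edge. Adding one of these ends gives a proper set with three boundary edges. So we may assume that $|\partial S|=3$, and merging the gadgets in $S$ contradicts minimality. In particular, $H$ has no parallel edges.
\end{proof}

Let $W_v$ be the gadget of an internal vertex $v$ of $H$, and call the edges with both ends in it its \emph{inner edges}. An $X$-path of $M$ enters each gadget at most once, so it contracts to an $X$-path of $H$, its \emph{core path}. We use the following terms.
\begin{itemize}
\item The \emph{state} of a path at $v$ is the set of edges of $H$ at $v$ that it uses. It is empty or is one of three pairs, called \emph{turns}.
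\item A \emph{class at $v$} is the set of all $X$-paths with a given state at $v$.
\item The \emph{route} of a path at $v$ is the set of its edges that have an end in $W_v$.
\end{itemize}
An $X$-path of $M$ is a core path together with an arbitrary choice of a route for each of its turns. If $a,b,c$ are the edges at $v$, then the indicator function of the turn $\{a,b\}$ is the linear function $([a]+[b]-[c])/2$.

If $M$ is reduced, a gadget has no cut-edge, since that would cut off a set with at most two boundary edges. So a gadget with more than one vertex is $2$-connected, and its boundary edges have distinct ends in it. Hence:
\begin{equation}\label{eq:G}
\parbox{.82\textwidth}{If $M$ is reduced, then each inner edge of $W_v$ lies on some, but not all, of the routes of each turn at $v$.}
\end{equation}

Let $w$ be a real weighting of $M$ that is positive on the non-leaf edges. Let $d_{ab}$ be the shortest distance inside $W_v$ between the ends of $a$ and $b$. For every $v$ and every edge $a$ at $v$, add $(d_{ab}+d_{ac}-d_{bc})/2\ge0$ to $w(a)$. This gives a weighting $\bar w$ of $H$ that is positive on the non-leaf edges, and $\bar w(P)$ is the least weight of an $X$-path of $M$ with core path $P$.

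\subsection{Paths through a given edge}

A non-leaf edge $uv$ of a prime network $H$ is \emph{separating} if $H-\{u,v\}$ is the disjoint union of two subgraphs, its \emph{shores}, each containing at least two leaves, a neighbour of $u$ and a neighbour of $v$. All other edges are \emph{non-separating}. In particular, all edges are non-separating if $|X|=3$.

If $e$ is non-separating, then the internal vertices not on $e$ induce a connected graph. For a leaf edge this follows from $2$-connectivity. For $e=uv$, there would otherwise be two components, each joined once to $u$ and once to $v$. Each would be adjacent to at least two leaves, since $H$ is prime and has no $3$-cycle.

\begin{lemma}\label{lem:reach}
Every internal vertex of a prime network is joined to a leaf by a path of non-separating edges.
\end{lemma}
\begin{proof}
Suppose that the set $Y$ of internal vertices without such a path is non-empty. No vertex of $Y$ is adjacent to a leaf. If a separating edge has an end $v\in Y$, then both shores are connected, since otherwise an edge at $v$ would be a non-trivial cut-edge. The ends of such an edge are therefore joined by three disjoint paths.

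All edges of $\partial Y$ are separating. Choose one, say $uv$ with $v\in Y$, and a shore $\Sigma$ of it, with $\Sigma$ as small as possible. The edge from $v$ into $\Sigma$ lies in a cut of two edges, so it is non-separating. Thus $\Sigma$ meets $Y$. Being connected and containing a leaf, $\Sigma$ contains an edge of $\partial Y$. The connected graph $H-\Sigma$ lies in one shore of that edge, so its other shore is smaller than $\Sigma$, a contradiction.
\end{proof}

The next lemma is close to the theorem of Watkins and Mesner~\cite{WM} on cycles through three vertices. We give a direct proof.

\begin{lemma}\label{lem:traverse}
Let $e=uv$ be a non-separating non-leaf edge of a prime network $H$. Let $S$ be a connected set of internal vertices, not containing $u$ or $v$, that is adjacent to at least two leaves and is joined to the other internal vertices by exactly two edges $h_u,h_v$. Suppose that $H-e$ contains paths $L_u,L_v$ from $u,v$ to leaves and paths $C_u,C_v$ from $u,v$ that end by entering $S$ along $h_u,h_v$, all four disjoint except at $u$ and $v$. Then some $X$-path through $e$ enters $S$ along one of $h_u,h_v$ and leaves it along the other.
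\end{lemma}
\begin{proof}
Delete $S$ and the vertices of $L_v\cup C_v$, and let $D$ be the $2$-edge-connected component of $u$ in what remains. Suppose first that $D\ne\{u\}$. Then $D$ is $2$-connected, so any two disjoint pairs of its vertices are linked by two disjoint paths in $D$. The paths $L_u$ and $C_u$ leave $D$ once each, from vertices $t_L$ and $t_C$. As $H$ is prime, a fourth boundary edge leaves $D$, from a vertex $t$, and $u,t_L,t_C,t$ are distinct. Since $H$ has no dead ends, this edge starts a path $R$ to a leaf or to $L_v\cup C_v$ that otherwise avoids $D$, $S$ and the four given paths.

If $R$ ends at a leaf or on $L_v$, link $\{u,t_C\}$ to $\{t_L,t\}$ in $D$. This extends the path from $u$ through $e$, $C_v$, $S$ and $C_u$ to $t_C$ to the required $X$-path. If $R$ ends on $C_v$, link $\{u,t_L\}$ to $\{t_C,t\}$ in $D$. Now follow $L_v$ and $e$ to $u$, cross $D$, pass through $S$ between $t_C$ and $t$, cross $D$ to $t_L$, and finish along $L_u$.

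We may therefore assume that $D=\{u\}$, and similarly for $v$. As $e$ is non-separating, $H-\{u,v\}$ contains a path from $L_u\cup L_v$ to $C_u\cup C_v\cup S$. A shortest such path $R$ does not end in $S$, and by our assumption it joins neither $L_u$ to $C_u$ nor $L_v$ to $C_v$. Say it joins $L_u$ to $C_v$. Follow $L_v$, $e$, $C_u$, $S$, $C_v$, $R$ and $L_u$ in turn.
\end{proof}

The following lemma is the main graph-theoretic step. Its rerouting argument adapts a technique that goes back to Tutte~\cite{Tutte}.

\begin{lemma}\label{lem:through}
Let $e$ be an edge of a reduced blob network $H$, and suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $e$ is a leaf edge with internal end $v$, and every set of internal vertices that has exactly three boundary edges, one of them $e$, is $\{v\}$ or consists of all internal vertices.
\item[(ii)] $H$ is prime, and $e=uv$ is a non-separating non-leaf edge.
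\end{enumerate}
Let $f\colon E(H)\to\R$ satisfy $f(P)=0$ for all $X$-paths $P$ through $e$. Then $f$ is zero on the non-leaf edges disjoint from $e$, and constant on the leaf edges disjoint from $e$.
\end{lemma}
\begin{proof}
Identify all leaves to one vertex $\infty$. The resulting graph $G$ is simple and $3$-connected, because the blob is $2$-connected and every internal vertex has a $3$-fan to $X$. Let $g$ be a non-leaf edge disjoint from $e$.

\emph{Step 1: frames.} A \emph{frame} is a subgraph $F$ of $G-e$ that is a union of \emph{lanes}, which are edge-disjoint and meet only in $\infty$ and the ends of $e$. In case (i), the lanes are two paths from $v$ to $\infty$. In case (ii), they are either
\begin{itemize}
\item two paths from $u$ to $\infty$ and two paths from $v$ to $\infty$; or
\item a path $L_u$ from $u$ to $\infty$, a path $L_v$ from $v$ to $\infty$, and a \emph{claw}, that is, a subdivided $K_{1,3}$ with ends $u,v,\infty$.
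\end{itemize}

Some frame avoids $g$. In case (i), there would otherwise be a set containing $v$ whose boundary consists of $e$, $g$ and one more edge. In case (ii), primality gives three disjoint paths from $\{u,v\}$ to $X$ in $H-g$, say two from $u$ and one from $v$ to a leaf $x$. Let $T$ consist of $X$ and the vertices of the two paths from $u$. No single edge separates $v$ from $T$ in $H-e-g$, since the set that it cuts off would have to be $\{v\}$, and $g$ is not incident to $v$. An augmenting path therefore gives a $2$-fan from $v$ to $T$ in which one path still ends at $x$. This completes a frame. The same argument gives a frame when there is no edge $g$ to avoid.

Call the vertices of $F$ other than $\infty$ and the ends of $e$ its \emph{lane vertices}. For a lane vertex $a$, let $F_a$ be the path from $a$ to $\infty$ in its lane, and put $\rho(a)=f(F_a)$. Let $F_\infty$ be the trivial path and $\rho(\infty)=0$. An \emph{ear} is a path in $G-e$ that has no edge of $F$ and meets $F$ exactly in its two ends.

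\emph{Step 2: if $R$ is an ear from a lane vertex $a$ to a vertex $b$, and $a\notin F_b$, then}
\begin{equation}\label{eq:ear}
f(R)=\rho(a)-\rho(b).
\end{equation}
Call a path within a lane from an internal end of $e$ to $\infty$ a \emph{strand}. Take a strand $Q$ through $a$, and let $Q_1$ be the path obtained from it by replacing $F_a$ with $R+F_b$. We need $f(Q_1)=f(Q)$, which is immediate in case (i).

In case (ii), a strand from $u$ and a strand from $v$ in different lanes form an $X$-path with $e$. Hence the two strands from $u$ have equal value, so do the two from $v$, and these two values add up to $-f(e)$. It thus suffices to find a strand from the other end of $e$ that meets $Q_1$ only in $\infty$. If $a$ lies on both strands of a claw, choose $Q$ to start at $u$ if $b$ is a lane vertex of $L_u$, and at $v$ otherwise; then $L_v$ or $L_u$, respectively, will do. In all other cases, the two strands from the other end of $e$ avoid the part of $Q$ up to $a$. They lie in different lanes, so one of them also avoids $F_b-\infty$.

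A \emph{bridge} of $F$ is an ear with one edge, or a component of $G-V(F)$ together with its incident edges. Its \emph{attachments} are its vertices on $F$. It is \emph{stable} if its attachments include lane vertices of two different lanes.

\emph{Step 3: in a stable bridge of any frame, $\rho$ is constant on the attachments other than $\infty$, and $f$ is zero on the edges not incident to $\infty$.} For attachments in different lanes, \eqref{eq:ear} applies in both directions. So $\rho$ takes a single value $\rho_0$ on the attachments other than $\infty$. By \eqref{eq:ear} again, an ear in the bridge has value $\rho_0$ if it ends at $\infty$, and $0$ otherwise. Apply Lemma~\ref{lem:fan} to the bridge, with $\lambda(\infty)=\rho_0$ and $\lambda=0$ on the other attachments. The $3$-fans exist since $G$ is $3$-connected.

\emph{Step 4: $f(g)=0$.} Among the frames avoiding $g$, choose $F$ with as many edges in stable bridges as possible. By Step~3 we may assume that the bridge $B$ containing $g$ is unstable, with all its attachments on one lane $\Lambda$. For an ear $R$ with both ends on $\Lambda$, let $I(R)$ be the path in $\Lambda$ between these ends. Form the union of the paths $I(R)$ over all such ears in unstable bridges, and let $K$ be its component that contains the attachments of $B$.

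Suppose first that no stable bridge attaches to $K-\infty$. Let $S$ consist of the vertices, other than $\infty$, of $K$ and of the bridges attached to $K-\infty$. It contains both ends of $g$, and only edges of $\Lambda$ join it to other internal vertices. If $\infty\notin K$, then $|\partial S|=2$, or $\Lambda$ is a claw and $|\partial S|=3$; both are impossible. If $K$ contains $\infty$ but not the centre of a claw, then $H$ has a non-trivial cut-edge, which is also impossible. So $\Lambda$ is a claw, and $K$ contains its centre and $\infty$. Then $S$ is joined to the other internal vertices by two edges $h_u,h_v$, and by primality it is adjacent to at least two leaves. All paths through $S$ from $h_u$ to $\infty$ have the same value, since they have a common extension to an $X$-path through $e$ and $L_v$. The same holds for $h_v$ and $\infty$, and by Lemma~\ref{lem:traverse} for $h_u$ and $h_v$. Three numbers can always be written as the pairwise sums of three others. So Lemma~\ref{lem:fan} applies, with $T$ consisting of $\infty$ and the outer ends of $h_u,h_v$, and it gives $f(g)=0$.

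Now suppose that a stable bridge attaches at $m\in K-\infty$. As $m$ has degree~$3$, it is interior to $I(R)$ for some ear $R$ in an unstable bridge. We can \emph{reroute} a lane along an ear $R$ with both ends on it, by adding $R$ and dropping $I(R)$. If $I(R)$ contains the centre of a claw, we drop only one of its two parts on either side of the centre, whichever we like. The result is a frame. A claw may become two paths when $R$ ends at $\infty$, but the other choice then keeps it a claw. If $R$ lies in an unstable bridge, every edge of a stable bridge remains in a stable bridge. If, in addition, the dropped path contains $m$, then it too becomes part of a stable bridge. By the choice of $F$, therefore, every ear $R$ in an unstable bridge with $m\in I(R)$ uses $g$.

Write $g=ab$. It follows that removing $g$ splits $B$ into a part containing $a$ and a part containing $b$, one attached only to one component of $\Lambda-m$ and the other only to the other. If $a\notin F$, then two paths of a $3$-fan from $a$ to $F$ form an ear through $a$ in the first part. Reroute along it, keeping a claw a claw, and do the same for $b$. In the resulting frame $g$ is itself an ear, $m$ is interior to $I=I(g)$, and an ear $R_m$ leads from $m$ to a lane vertex of another lane.

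If $I$ does not contain the centre of a claw, then $f(g)=f(I)$ by \eqref{eq:ear}. Rerouting along $g$ puts $I$ in a stable bridge, so $f(I)=0$ by Step~3.

Otherwise $\Lambda+g$ consists of the cycle $Z=I+g$ and three disjoint paths from vertices $z_u,z_v,z_\infty$ of $Z$ to $u,v,\infty$. Two of these three vertices are the ends of $g$. By symmetry, let $R_m$ end on $L_u$. For each of the pairs
\[
\{z_u,z_\infty\},\quad\{z_u,m\},\quad\{m,z_\infty\},\quad\{z_v,z_\infty\}
\]
there is an $X$-path through $e$ that meets $Z$ exactly in an arc between the two vertices. For the first three pairs its part from $v$ is $L_v$, and for the last its part from $u$ is $L_u$. Either arc may be used, so both have value $f(Z)/2$. The vertices $z_u,m,z_\infty$ thus divide $Z$ into three arcs of value $f(Z)/2$, and $f(Z)=0$. Hence all arcs from $z_\infty$ to $z_u$ or $z_v$ have value $0$, and so do the arcs between $z_u$ and $z_v$. In particular, $f(g)=0$.

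\emph{Step 5: leaf edges.} Take any frame. By Step~4, $\rho(a)$ is the value of $f$ on the last edge of $F_a$. The internal vertices not on $e$ induce a connected graph, so stable bridges connect all lanes that have lane vertices. By Step~3, $\rho$ takes a single value on all lane vertices. Every leaf edge disjoint from $e$ is the last edge of such a lane or of an ear, so by \eqref{eq:ear} and Step~4 it has this value.
\end{proof}

Note that (i) holds for every leaf edge of a prime network. Paths that avoid an edge are easier to handle.

\begin{lemma}\label{lem:avoid}
Let $e$ be an edge of a prime network $H$, with $|X|\ge4$ if $e$ is a leaf edge. Every internal vertex not on $e$ has a $3$-fan to $X$ in $H-e$. If $f(P)=0$ for all $X$-paths avoiding $e$, then $f$ is zero on all edges disjoint from $e$.
\end{lemma}
\begin{proof}
A vertex without such a fan lies in a set with three boundary edges, one of which is $e$. By the hypotheses, that set is a single end of $e$. The second statement follows from Lemma~\ref{lem:fan}.
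\end{proof}

\subsection{States and routes}

In a prime network, an internal vertex $t$ not on an edge $e$ is incident to at most one leaf edge and at most one edge that meets $e$. So the indicator function of a turn at $t$ has a non-zero coefficient on a non-leaf edge disjoint from $e$. Hence:
\begin{equation}\label{eq:U}
\parbox{.82\textwidth}{In a prime network, every turn at a vertex not on $e$ is used by a path of the family considered in Lemma~\ref{lem:through}, and by a path of the family considered in Lemma~\ref{lem:avoid}, whenever the respective lemma applies.}
\end{equation}

\begin{lemma}\label{lem:indep}
Let $v$ be an internal vertex of a prime network $H$, and let $g$ be a non-leaf edge not incident to $v$. Every class at $v$ contains a path that uses $g$ and a path that avoids $g$.
\end{lemma}
\begin{proof}
Consider first a turn, and let $h$ be the edge at $v$ that it omits. A $3$-fan from $v$ in $H-g$ gives a path avoiding $g$. If $|X|=3$, then \eqref{eq:U} gives a path using $g$. If $|X|\ge4$, delete $h$, together with its leaf if it has one, and suppress the vertices of degree~$2$. The result is reduced, so Lemma~\ref{lem:twoedges} gives such a path.

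Now consider the empty state. If no $X$-path in $H-v$ uses $g$, then some non-empty set $S\not\ni v$ of internal vertices has at most one boundary edge not incident to $v$. Then $S$ or $S\cup\{v\}$ has at most two boundary edges, a contradiction. Finally, all leaves not adjacent to $v$ are connected in $H-v$. So if no $X$-path in $H-v$ avoids $g$, then $X=\{x,y,z\}$, $v=p_z$, and $g$ separates $x$ from $y$ in $H-v$. One of the two parts is joined to $v$ by at most one edge, so its internal vertices have at most three boundary edges. Thus $p_x$ or $p_y$ is adjacent to $p_z$, a contradiction.
\end{proof}

We use three consequences of this lemma. Every class contains at least two core paths. For a non-leaf edge $uv$, any two states at $u$ and $v$ that agree about $uv$ occur together. If $X=\{x,y,z\}$, then all four combinations of states at $p_x$ and $p_z$ occur among the $x$--$y$ paths.

\begin{lemma}\label{lem:local}
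Let $M$ be a blob network with a prime core $H$, let $f\in\cL(M)$, and let $e$ be an edge of $H$ with an internal end $v$. Fix one route at $v$ for each state, and call an $X$-path \emph{chosen} if it has one of these routes.
\begin{enumerate}
\item[(a)] Suppose that $e$ is non-separating and $f$ vanishes on the chosen paths through $e$, or that $e$ is as in Lemma~\ref{lem:avoid} and $f$ vanishes on the chosen paths avoiding $e$. Then $f$ is a sum of functions of the routes at the internal ends of $e$, one for each end.
\item[(b)] Suppose that $X=\{x,y,z\}$, $v=p_x$, and $f$ vanishes on the chosen $y$--$z$ paths. Then there is a function $\alpha$ of the route at $p_x$ such that $f-\alpha$ depends only on the route at $p_z$ among the $x$--$y$ paths, and only on the route at $p_y$ among the $x$--$z$ paths.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a route for each turn at the other vertices as well. Evaluating $f$ on the paths with these routes gives a function $\bar f\in\cL(H)$ that vanishes on the corresponding family of core paths. If this family uses a turn at a vertex other than $v$, then all routes of that turn have the same value under $f$. Part (a) now follows from \eqref{eq:U}, because by Lemmas~\ref{lem:through} and~\ref{lem:avoid}, $\bar f$ is a constant plus a combination of the edges that meet $e$.

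For (b), form a network $\hat H$ from $H$ by deleting $x$ and $z$, suppressing $p_x$, and splitting $p_z$ into two leaves. A set $S$ of its internal vertices has as many boundary edges as in $H$, unless it contains both internal neighbours of $p_x$. In that case it has one fewer than $S\cup\{p_x\}$ has in $H$. So $\hat H$ is reduced and, having three leaves, is a blob network. Suppose that $S\ne\{p_y\}$ contains $p_y$ and has three boundary edges in $\hat H$. Then the internal vertices of $H$ outside $S\cup\{p_x\}$ have three boundary edges, so $p_z$ is the only one.

Thus Lemma~\ref{lem:through}(i) applies to the leaf edge of $y$ in $\hat H$. It shows that $\bar f$ is zero on all edges not incident to $p_x$, $p_y$ or $p_z$, and that it agrees on the two non-leaf edges at $p_z$. By symmetry it also agrees on the two at $p_y$. This holds for every linear function on $H$ that vanishes on the $y$--$z$ paths. It fails for the indicator function of any turn, except the turns at $p_x$ and those at $p_y$ and $p_z$ that omit the leaf edge. So all other turns are used by $y$--$z$ paths, and (b) follows.
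\end{proof}

\subsection{Correspondences between two networks}

Let $N$ and $N'$ be networks on $X$, where $N$ is reduced and $N'$ has no dead ends. Call an $X$-path of $N'$ \emph{free} if its indicator function lies in $\cL(N')$.

\begin{definition}
A \emph{correspondence} is a bijection between $\cP(N)$ and $\cP(N')$, by which we identify these two sets, such that
\begin{enumerate}
\item[(C1)] the ends of each path are preserved, and $\cL(N)\subseteq\cL(N')$; and
\item[(C2)] there are real weightings $w$ of $N$ and $w'$ of $N'$, positive on the non-leaf edges, with $w(P)=w'(P)$ for every path $P$ that is not free.
\end{enumerate}
\end{definition}

Fix a correspondence. A \emph{product} is a set $\cF$ of $X$-paths, identified with some $\cF_1\times\cF_2$, on which every function in $\cL(N')$ is a function of the first coordinate plus a function of the second. We repeatedly use the following fact: if such a sum takes at most two values, then one of its summands is constant. We say that an edge $g$ of $N$ \emph{varies} on $\cF$ if $[g]$ is not constant there, and that a coordinate \emph{determines} $g$ if $[g]$ is a function of that coordinate.

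\begin{lemma}\label{lem:spread}
If the edges of a connected subgraph of $N$ all vary on a product, then one coordinate determines all these edges and all edges adjacent to them.
\end{lemma}
\begin{proof}
A varying edge $g$ is determined by exactly one coordinate, say the first. Let $g,a,b$ be the edges at a vertex. Then $[a]$ is the sum of $([a]+[g]-[b])/2$, which vanishes where $[g]=0$, and $([a]+[b]-[g])/2$, which vanishes where $[g]=1$. Each summand is thus constant on some set $\{r\}\times\cF_2$, and so does not depend on the second coordinate. Hence the first coordinate determines $a$, and the lemma follows by connectivity.
\end{proof}

Until the end of Section~\ref{sec:tri}, let $N$ and $N'$ be blob networks with cores $H$ and $H'$. Primed vertices, edges and gadgets belong to $H'$ and $N'$. The class of a turn at a vertex $v'$ is a product, whose first coordinate is the route at $v'$ and whose second coordinate is the rest of the path in $N'$.

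\begin{lemma}\label{lem:irred}
Let $H$ be prime, and let $\cF$ be a product that contains a class at a vertex $v$ of $H$. Then one coordinate determines the core path in $N$ and all routes in $N$ except the one at $v$. If the state at $v$ is not constant on $\cF$, then the other coordinate takes only one value.
\end{lemma}
\begin{proof}
The non-leaf edges of $N$ with no end in $W_v$ form a connected subgraph, and they vary on the class by Lemma~\ref{lem:indep} and~\eqref{eq:G}. By Lemma~\ref{lem:spread}, one coordinate determines them and the edges adjacent to them. A leaf edge at $v$ is determined by the other two edges at $v$. This proves the first statement.

Suppose that some edge of $\partial W_v$ varies. If the given class belongs to a turn, then the inner edges of $W_v$ vary as well, so the same coordinate determines them. If it belongs to the empty state, then its paths have no edge in $W_v$. In either case a path of the class does not change when the other coordinate is changed, so that coordinate takes only one value.
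\end{proof}

Call the correspondence \emph{aligned} if $H$ and $H'$ can be identified by an isomorphism so that every path has the same core path in $N$ and $N'$, and so that changing the route at a vertex in $N'$ changes only the route at that vertex in $N$.

\begin{lemma}\label{lem:prime}
If $H$ and $H'$ are both prime, then the correspondence is aligned.
\end{lemma}
\begin{proof}
Say that internal vertices $v$ and $v'$ \emph{match} if they have the same four classes, and that edges $e$ and $e'$ \emph{match} if $[e]=[e']$ or $[e]=1-[e']$. By Corollary~\ref{cor:basis}, an edge matches at most one edge. Each leaf edge matches the edge of the same leaf. The three edges at a vertex correspond to the three ways of pairing its classes, so matching vertices have matching edges.

\emph{Claim.} Let $e$ match a non-separating edge $e'$. Let $v,v'$ be internal ends of these edges, and suppose that no edge at $v$ other than $e$ is a leaf edge.
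\begin{enumerate}
\item[(1)] If the state at $v$ is a function of the route at $v'$ on the paths avoiding $e'$, then $v$ and $v'$ divide these paths into the same two classes.
\item[(2)] If it is such a function on all paths, then $v$ and $v'$ match.
\end{enumerate}

For (1), let $A_0,A_1$ be the two classes at $v$ that avoid $e'$, where $A_0$ contains the paths with empty route at $v'$. Then $A_1$ lies in the class $\cF$ of the turn at $v'$ that omits $e'$. If $\cF$ met $A_0$, the state at $v$ would be a non-constant function of its first coordinate. By Lemma~\ref{lem:irred} the second coordinate would take one value, contrary to Lemma~\ref{lem:indep}. So $A_1=\cF$, and $A_0$ consists of the paths with empty route at $v'$.

For (2), suppose that the paths through $e'$ are divided differently. Then one of their two classes at $v$, say $A_2$, contains routes of both turns at $v'$ that use $e'$. Let $A_3$ be the fourth class at $v$, and let $vt$ be the edge that distinguishes $A_1\cup A_2$ from $A_0\cup A_3$. Let $f$ be the indicator function of a class at $t$ contained in $A_0\cup A_3$. It vanishes on $A_2$. By Lemma~\ref{lem:local}(a), it is a function of the route at $v'$ plus a function $\beta$ of the route at the other end of $e'$, where $\beta=0$ if that end is a leaf. It also vanishes on $A_1$, so by Lemma~\ref{lem:indep} in $H'$, $\beta$ is constant on the paths avoiding $e'$. Thus $f$ is constant on $A_0$, contrary to Lemma~\ref{lem:indep} in $H$. This proves the claim.

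\emph{The vertices $p_x$ and $p'_x$ match.} By Lemma~\ref{lem:local}(a), the indicator function of the turn at $p_x$ that omits the leaf edge is a function of the route at $p'_x$. If $|X|\ge4$, the same holds for the other two turns, and (2) applies.

Let $X=\{x,y,z\}$. By (1), $p_z$ and $p'_z$ divide the $x$--$y$ paths into the same classes. Let $f$ be the indicator function of a turn at $p_x$ that contains the leaf edge, and take $\alpha$ from Lemma~\ref{lem:local}(b) applied to $N'$. By Lemma~\ref{lem:indep}, $f$ is not constant on the $x$--$y$ paths with empty route at $p'_z$. So $\alpha$ is not constant on the routes that contain the leaf edge. Among the $x$--$y$ paths, the routes at $p'_x$ and $p'_z$ occur in all combinations, and $f$ takes two values. Hence $f-\alpha$ is constant on these paths, and likewise on the $x$--$z$ paths. The two constants agree, since $f$ has minimum $0$ on both sets. Again (2) applies.

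\emph{If $e'=u'v'$ is a non-separating non-leaf edge and $u'$ matches a vertex $u$, then $v'$ matches a vertex.} Let $e=uv$ match $e'$. If $v$ is adjacent to a leaf, it already matches a vertex, which must be the end $v'$ of $e'$. So assume that it is not. Consider either the paths through $e'$ or the paths avoiding $e'$. The indicator function of a class at $v$ in this family vanishes on the other family. By Lemmas~\ref{lem:local}(a) and~\ref{lem:indep}, the state at $v$ is therefore, on this family, a function of the route at $u'$ alone or of the route at $v'$ alone.

We exclude the first possibility. By Lemma~\ref{lem:indep}, the state at $v$ is not constant on any class at $u$, and these are the classes at $u'$. For the paths avoiding $e'$, it is enough to consider those with empty route at $u'$. For the paths through $e'$, take a turn at $u'$ that contains $e'$ and omits a non-leaf edge $h'$. Its class contains paths with different pairs of ends, since we can join a third leaf to any of its paths in $H'-h'$. If the route at $u'$ determined the state at $v$, then by Lemma~\ref{lem:irred} it would determine the ends on this class, which it does not. So (2) shows that $v$ and $v'$ match.

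By Lemma~\ref{lem:reach}, every internal vertex of $H'$ matches a vertex of $H$. This embeds $H'$ in $H$, preserving degrees and leaves. As $H$ is connected, the embedding is an isomorphism, and we identify the two cores.

Let $Z$ be the set of edges with $[e]=1-[e']$; it contains no leaf edge. A path with core path $P$ in $N$ has core path $P\mathbin{\triangle}Z$ in $N'$. No path is free. Indeed, if an $x$--$y$ path were free, then by Lemma~\ref{lem:local}(a) its indicator function would depend only on the route at $p'_z$ for a third leaf $z$, whereas every route is shared by two paths. So (C2) gives $\bar w(P)=\bar w'(P\mathbin{\triangle}Z)$ for all core paths $P$. Comparing coefficients by Corollary~\ref{cor:basis} gives $\bar w(e)=-\bar w'(e)$ for $e\in Z$. Both weights are positive, so $Z$ is empty and the core paths agree.

Finally, on the class of a turn at $v'$, the core path is a non-constant function of the second coordinate. By Lemma~\ref{lem:irred}, changing the first coordinate changes only the route at $v$.
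\end{proof}

\subsection{Triangular cores}\label{sec:tri}

If a core is the triangle on $X=\{x,y,z\}$, call an $x$--$y$ path \emph{short} in that network if it avoids the gadget next to $z$, and \emph{long} otherwise. Write $W_x$ and $W'_x$ for the gadgets next to $x$.

Suppose that $H'$ is the triangle. Let $\cF_{xy}$ be the class of the turn at $p'_x$ that leads from $x$ towards $p'_y$. It is a product, and it consists of the short $x$--$y$ paths and the long $x$--$z$ paths of $N'$. Both turns of a short $x$--$z$ path of $N'$ are also used by paths ending at $y$. So a linear function that vanishes on the paths ending at $y$ is constant on the short $x$--$z$ paths of $N'$. Applying this to the turn at $p_y$ that omits the leaf edge gives:
\begin{equation}\label{eq:T}
\parbox{.82\textwidth}{$\cF_{xy}$ contains one of the two classes at $p_y$ that consist of $x$--$z$ paths.}
\end{equation}

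\begin{lemma}\label{lem:mixed}
If one of $H,H'$ is the triangle, then so is the other.
\end{lemma}
\begin{proof}
Suppose that $H$ is prime and $H'$ is the triangle. On $\cF_{xy}$ the ends of a path depend on the second coordinate, and the state at $p_y$ is not constant. By \eqref{eq:T} and Lemma~\ref{lem:irred}, the first coordinate takes one value. So every turn of $H'$ that contains a leaf edge has a single route. Every inner edge of $W'_x$ lies on a path ending at $x$, and a route that uses an edge of a cycle in its gadget can be changed. Hence no gadget of $N'$ contains a cycle, and $N'$ has just two $x$--$y$ paths. But $N$ has at least four, by Lemma~\ref{lem:indep}.

Now suppose that $H$ is the triangle and $H'$ is prime. By Lemma~\ref{lem:local}(a), the route at $p'_z$ decides whether an $x$--$y$ path is short or long in $N$. So the product $\cF$ of $x$--$y$ paths with non-empty route at $p'_z$ contains all paths of one of these two kinds. Suppose that it also contains a path of the other kind. Then the three non-leaf edges of $H$ vary on $\cF$ and are determined by its first coordinate. By \eqref{eq:G} and Lemma~\ref{lem:spread}, so are the inner edges of all gadgets met by the paths of the first kind. Such a path is then determined by its first coordinate, although the second coordinate takes at least two values. Hence, for each pair of leaves, the short and the long paths of $N$ are two classes at the neighbour of the third leaf in $H'$.

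Each class has at least two paths, so some gadget of $N$, say $W_x$, has more than one vertex. Consider the linear function that records whether a path passes through the neighbour of $x$ in $N$ without ending at $x$. By Lemma~\ref{lem:local}(a), it is a function of the route at $p'_x$. On the $y$--$z$ paths it equals $[g_0]$ for an inner edge $g_0$ of $W_x$, so it is not constant on the long ones. These are therefore the $y$--$z$ paths with non-empty route at $p'_x$. By Lemma~\ref{lem:spread}, for every inner edge $g$ of $W_x$, the function $[g]$ is a non-constant function of that route on them. It is zero on the short $y$--$z$ paths.

So Lemma~\ref{lem:local}(b) applies to $[g]$. Among the $x$--$y$ paths, $[g]$ depends on the route at $p'_x$ alone or on the route at $p'_z$ alone. It varies on the short and on the long $x$--$y$ paths, and one of these two classes has empty route at $p'_z$. So it depends on the route at $p'_x$. Thus, among the $x$--$y$ paths, the route at $p'_x$ determines the route at $p_x$, hence whether the path is short, and hence the state at $p'_z$. This contradicts Lemma~\ref{lem:indep}.
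\end{proof}

\begin{lemma}\label{lem:triangle}
If $H$ and $H'$ are both the triangle, then there is an aligned correspondence.
\end{lemma}
\begin{proof}
We establish three facts, which hold for every correspondence and every ordering of the leaves.

(a) \emph{Changing the first coordinate of $\cF_{xy}$ changes only inner edges of $W_x$ in $N$.} The leaf edges of $y$ and $z$ vary and are determined by the second coordinate. By \eqref{eq:T} and \eqref{eq:G}, the inner edges of $W_z$ vary. So the second coordinate determines them and $\partial W_z$, and hence the core path in $N$. If the class in \eqref{eq:T} consists of long paths of $N$, then the inner edges of $W_y$ vary, and the second coordinate determines them too. If it consists of short paths, then these edges are unused on some set $\cF_1\times\{r\}$, with the same conclusion.

(b) \emph{$W_x$ has more than one vertex if and only if $W'_x$ does. In that case both turns at $p'_x$ that contain the leaf edge have at least two routes.} If $W'_x$ is a single vertex, then by (a) the $y$--$z$ paths have at most two routes at $p_x$, one of them empty. So $W_x$ is a single vertex, by \eqref{eq:G}.

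Let $W'_x$ have more than one vertex, and let $p$ be the neighbour of $x$ in $N'$. Suppose that $p$ lies on no cycle of $W'_x$. Then a component $S$ of $W'_x-p$ has two boundary edges, one to $p$ and one to, say, $W'_y$. Moving $S$ into $W'_y$ gives another core of $N'$. There are at least two ways to cross $S$, since every edge lies on an $X$-path. By (a), applied to both cores, switching between them in a short $x$--$y$ path changes in $N$ only edges that are inner edges of both $W_x$ and $W_y$. There are no such edges, a contradiction. So $p$ lies on a cycle of $W'_x$, and both turns have at least two routes. By (a), $W_x$ then has more than one vertex.

(c) \emph{If $W_x$ has more than one vertex, then every path ending at $x$ has the same core path in $N$ and $N'$, and its route at $p_x$ is a function of its route at $p'_x$.} By (a) and (b), some inner edge of $W_x$ depends on the first coordinate of $\cF_{xy}$. All inner edges vary, so the first coordinate determines them and $\partial W_x$. By (a), the state at $p_x$ is therefore constant on $\cF_{xy}$, and likewise on $\cF_{xz}$. So either the core paths agree, or the words short and long are interchanged for all paths ending at $x$.

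None of these paths is free, since each lies in a product in which both coordinates take at least two values. Add the least weights of a long $x$--$y$ path and a long $x$--$z$ path, and subtract the least weights of the two short kinds. The result is $2\bar w(p_yp_z)>0$ in $N$ and $2\bar w'(p'_yp'_z)>0$ in $N'$. An interchange would make these two numbers opposite, so (c) holds.

By (b) and (c), the core paths of the $x$--$y$ paths can disagree only if $W_x,W_y,W'_x,W'_y$ are single vertices. Each network then has exactly one short $x$--$y$ path. Both of these paths are free, since each forms a class. Interchanging them in the bijection alters every function by a combination of their indicator functions, so it gives another correspondence. After doing this for each pair of leaves where it is needed, all core paths agree. By (a), a change of route in a turn that contains a leaf edge affects only its own gadget. By (c), the same is true for the other turns.
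\end{proof}

\subsection{Completing the proof}

\begin{lemma}\label{lem:iso}
Let $N$ be reduced and let $N'$ have no dead ends. If there is a correspondence between them, then they are isomorphic.
\end{lemma}
\begin{proof}
We use induction on the number of internal vertices of $N'$.

The cut-edges of the two networks induce the same splits $A|B$ of $X$. Suppose that a cut-edge $h$ of $N$ induces $A|B$ but no cut-edge of $N'$ does. Then $N'$ has disjoint paths from $a$ to $b$ and from $a^*$ to $b^*$, with $a,a^*\in A$ and $b,b^*\in B$. Join them by a path to form a tree. In this tree, the $a$--$a^*$ and $b$--$b^*$ paths together use each edge as often as the $a$--$b^*$ and $a^*$--$b$ paths do. But $[h]\in\cL(N')$ sums to $0$ on the first pair and to $2$ on the second. Conversely, suppose that only $N'$ has such a cut-edge. Take two such disjoint paths in $N$, and exchange their halves at the cut-edge of $N'$. This preserves the sum of every linear function over the two paths. It therefore gives an $a$--$b^*$ path of $N$ inside their union, which is impossible.

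Suppose that $N'$ has a non-trivial cut-edge $h'$ inducing $A|B$, with $|B|\ge2$, and let $h$ induce this split in $N$. The paths from $A$ to $B$ form a product, whose coordinates are their two halves in $N'$. The edges of $N$ on the $B$-side of $h$ form a connected subgraph. Each lies on one of these paths, by Lemma~\ref{lem:twoedges}. None lies on all of them, since it would bound a set together with $h$. As the subgraph contains the leaf edges of $B$, Lemma~\ref{lem:spread} shows that the $B$-half in $N'$ determines the $B$-half in $N$. The same holds for $A$; if $|A|=1$ this is trivial, because $h$ is then a leaf edge. So the halves on each side correspond bijectively. There are at least two $A$-halves in $N'$, since that side has an internal vertex and no dead ends. Hence $|A|\ge2$.

Now keep the paths within $A$ and the paths with one fixed $B$-half. This gives a correspondence between the $A$-sides of the two networks, with $h$ and $h'$ as leaf edges that absorb the weight of the fixed half. Here we use that a free path remains free under restriction. The same applies to the $B$-sides, and induction gives $N\cong N'$.

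We may thus assume that neither network has a non-trivial cut-edge. If one of them has a single internal vertex, then each pair of leaves is joined by one path, and the other has a single internal vertex too. Otherwise both are blob networks, and by Lemmas~\ref{lem:prime}--\ref{lem:triangle} we may take the correspondence to be aligned. For each core path, the correspondence is then a product of bijections between the routes at its vertices.

Let $v$ be an internal vertex of the common core. Let $N_v$ and $N'_v$ be its two gadgets, with their boundary edges as leaf edges. Then $N_v$ is reduced, and $N'_v$ has no dead ends and fewer internal vertices than $N'$. For each turn at $v$, fix a path with that turn and vary only its route at $v$. This identifies both $\cP(N_v)$ and $\cP(N'_v)$ with the same set of $X$-paths. The contributions of the three fixed parts can be absorbed by the three leaf edges. So $\cL(N_v)$ and $\cL(N'_v)$ are the restrictions of $\cL(N)$ and $\cL(N')$ to this set, and (C1) and (C2) are inherited. By induction $N_v\cong N'_v$ for every $v$, and these isomorphisms combine to give $N\cong N'$.
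\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a family $\mathcal A$ of subsets of $\cP(N)$, let $V_{\mathcal A}$ be the set of $w\in\R^{E(N)}$ for which $P\mapsto w(P)$ is a linear combination of the indicator functions of the members of $\mathcal A$. There are finitely many sets $V_{\mathcal A}$, and each is a rational subspace. Let $w$ lie in none of the proper ones.

Given $(N',w')$, identify $\cP(N')$ with $\cP(N)$ by a bijection that preserves ends and weights. Let $\mathcal A$ contain, for each edge of $N'$, the set of paths that use it. Then $w\in V_{\mathcal A}$, so $V_{\mathcal A}=\R^{E(N)}$. This says that $\cL(N)\subseteq\cL(N')$. The bijection is thus a correspondence, and Lemma~\ref{lem:iso} applies.
\end{proof}

Weights that are linearly independent over $\mathbb Q$ lie in no proper rational subspace. For them we also obtain a unique smallest realisation of the sets of distances.

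\begin{corollary}\label{cor:sets}
Let $N$ be a reduced network whose weights are linearly independent over $\mathbb Q$. Every weighted network with the same sets of distances is isomorphic to $N$ or has more edges than $N$.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:basis}, the distances span a space of dimension $|E(N)|$ over $\mathbb Q$. So a realisation with at most $|E(N)|$ edges has linearly independent weights, and each of its edges lies on an $X$-path. Distinct paths then have distinct weights in both networks. Hence the multisets agree, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that level~$2$ is exactly the limit up to which multisets of distances distinguish networks for all positive weights. For generic weights on reduced networks there is no such limit. Lemmas~\ref{lem:three} and~\ref{lem:four} show that the exceptional weights in Theorem~\ref{thm:main} do occur, and that they can include unit weights. Our description of them is not explicit, and it would be useful to know which linear relations between the weights actually have to be excluded.

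The proof of Theorem~\ref{thm:two} is a reconstruction procedure that needs only four numbers for each pair of taxa. The proof of Theorem~\ref{thm:main} compares two given networks and does not supply an efficient algorithm. Is there one that runs in time polynomial in the size of the multisets? Finally, one can ask for a complete list of moves relating the generically weighted networks that have the same multisets when they are not reduced.

\end{document}
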